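# A short proof of the oracle rate for factor-assisted density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Dunson bounded the risk of a kernel density estimator applied to principal component scores in a factor model. They deduced that it attains the oracle rate when the ambient dimension is large. We give a short proof of a stronger bound under weaker assumptions. By rotational invariance of the noise, the estimated scores are distributed, outside an event of small probability, as a single random linear image of an i.i.d. sample in twice the latent dimension. The risk bound then follows from Plancherel's identity. The proof needs no rowwise perturbation expansion, no leave-one-out analysis and no Taylor expansion of the kernel.

## 1. Setting and results

We observe the $n\times D$ matrix
$$Y=M\Lambda^\top+E .$$
The rows $\eta_1,\dots,\eta_n\in\mathbb R^d$ of $M$ are i.i.d. with density $g$. The rows of $E$ are i.i.d. $N(0,\Sigma)$ and independent of $M$. Let $U$ contain the top $d$ left singular vectors of $Y$, and let $\hat\eta_i$ be the rows of $\sqrt n\,U$. The FADE estimator of [1] is
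$$\hat g_h(x)=\frac1n\sum_{i=1}^nK_h(x-\hat\eta_i),\qquad K_h(x)=h^{-d}K(x/h).$$

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the $L^2$ norm, $s_k$ for the $k$th singular value and $X^+$ for the pseudoinverse. Put $\varphi_f(t)=\int e^{-it\cdot x}f(x)\,dx$ and $\psi=\varphi_g$. We assume the following.

* **(H1)** $s_d(\Lambda)\ge c_\Lambda\sqrt D$ and $\|\Sigma\|\le C_\sigma$.
* **(H2)** $\eta_1$ has mean $0$, covariance $I$ and sub-Gaussian norm at most $C_\eta$. For some $\beta>0$, $\int(1+|t|^2)^\beta|\psi(t)|^2dt\le L^2$.
* **(H3)** $K\in L^1\cap L^2$ is spherically symmetric, $\nabla K\in L^2$, and $|\varphi_K(t)-1|\le C_K\min(1,|t|^\beta)$.

Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $d$, $\beta$ and the constants and kernel norms in the assumptions. As in [1], $d$ is fixed and $n,D$ are sufficiently large.

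The density $g$ is identifiable only up to rotation. Almost surely $M$ has rank $d$, and we write
$$M=\sqrt n\,QS,\qquad S=(M^\top M/n)^{1/2},\qquad Q^\top Q=I.$$
Let $R$ be a measurable minimizer of $\|UR^\top-Q\|_F$ over orthogonal matrices, and put $g^R(x)=g(Rx)$. This is the rotation $R=\bar V_0\bar R\hat R$ of [1]. Indeed, in the notation there $Q=U_0\bar R^\top\bar V_0^\top$, so $\|UR^\top-Q\|_F=\|U\hat R^\top-U_0\|_F$.

### What was known

Chakraborty and Dunson assume (H1)–(H3) together with further conditions. These include diagonal $\Sigma$, bounds on the rows of $\Lambda$, the growth condition $\log n=o(D)$, and three derivatives of $K$. Their main result is the following.

**Theorem** ([1, Theorem 2]). *Let $\rho=\sqrt{\log(nD)}/D+(\log n)/\sqrt n$. For an event $\mathcal E$ of probability $1-O(1/n)$ and every $h>0$,*
$$
\begin{aligned}
\mathbb E\big[\|\hat g_h-g^R\|_2^2\mid\mathcal E\big]\lesssim{}& h^{2\beta}+\frac1{nh^d}+\frac1{nDh^{d+2}}+\rho^2\Big(\frac1{nh^{d+2}}+\frac1{h^2}\Big)\\
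&+\Big(\frac1{D^2}+\rho^4\Big)\Big(\frac1{nh^{d+4}}+\frac1{h^4}\Big)+\frac{\log^3n}{D^3h^{d+6}}+\frac{\rho^6}{h^{d+6}}.
\end{aligned}\tag{1}
$$

For $d\ge3$, this gives the oracle rate $r_n=n^{-2\beta/(2\beta+d)}$ once
$$D\gtrsim n^{(\beta+2)/(2\beta+d)}\ \ (\beta>d),\qquad D\gtrsim n^{(2\beta+d+6)/(6\beta+3d)}\log n\ \ (\beta\le d).$$
They also prove the minimax lower bound $r_n\vee(D\log n)^{-\beta}$ [1, Theorem 3].

To my knowledge, theirs is the only previous proof of (1). It first derives a rowwise expansion of the scores [1, Theorem 1], using expansions of projectors and pseudoinverses and a leave-one-out analysis. It then inserts this into a Taylor expansion of $K$ with a third-order remainder and estimates each resulting term.

### What is new

Put
$$b=\min(\beta,2),\qquad \nu=\sqrt{\frac{\log n}{n}},\qquad \varepsilon=\frac1{\sqrt D}+\nu,\qquad \delta=\frac1D+\nu .$$

**Theorem A.** *Under (H1)–(H3), for every $h>0$,*
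$$\mathbb E\|\hat g_h-g^R\|_2^2\lesssim h^{2\beta}+\frac1{nh^d}+\frac{\varepsilon^2}{nh^{d+2}}+\varepsilon^{2b}+\frac{\delta^2}{h^2}.\tag{2}$$

**Theorem A implies (1).** Conditioning on an event of probability at least $1/2$ costs at most a factor $2$. We have $\delta\le\rho$ and $\varepsilon^2\lesssim D^{-1}+\rho^2$. It therefore suffices to check that
$$\varepsilon^{2b}\le h^{2\beta}+\varepsilon^4/h^4.$$
This follows by comparing $h$ with $\varepsilon\le 1$ when $\beta\le2$, and with $1$ when $\beta>2$.

The whole proof of Theorem A is in Section 2, and it uses no result from [1]. The last two sections contain by-products. Section 3 sharpens one estimate to obtain the following.

**Theorem B.** *Assume (H1)–(H3) and $2\beta+d>2$. With $h=n^{-1/(2\beta+d)}\vee D^{-1/2}$,*
$$\mathbb E\|\hat g_h-g^R\|_2^2\lesssim n^{-2\beta/(2\beta+d)}+D^{-\min(\beta,2)}.$$

Thus the oracle rate holds as soon as $D\gtrsim n^{\max(\beta,2)/(2\beta+d)}$. This lowers the thresholds above. It also covers $d=2$, and $d=1$ with $\beta>1/2$, with no logarithmic loss. For $\beta\le2$, Theorem B matches the lower bound of [1] up to a factor $(\log n)^\beta$.

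Section 4 shows that the same method gives a short proof of [1, Theorem 1], although the density bound no longer needs it.

### Tools and credit

Besides elementary linear algebra and Fourier analysis, we use three textbook facts.

* **(T1) Matrix norms** [5, Theorems 4.4.5 and 4.6.1]. An $n\times D$ standard Gaussian matrix has norm $O(\sqrt n+\sqrt D)$ with probability $1-O(1/n)$. If $X$ has $n$ i.i.d. centered rows of fixed dimension, with covariance $I$ and bounded sub-Gaussian norm, then $\|X^\top X/n-I\|\lesssim\nu$ with probability $1-O(1/n)$.
* **(T2) Marcinkiewicz–Zygmund inequality.** For i.i.d. centered $X_j$ and $p\ge2$, $\mathbb E|n^{-1}\sum_jX_j|^p\le C_p\,n^{-p/2}\,\mathbb E|X_1|^p$.
* **(T3) Sobolev embeddings.** For $\beta>0$, $H^\beta(\mathbb R^d)$ embeds continuously in $L^q$ for some $q\in(2,\infty)$. For $f\in C^1(\mathbb R^m)$ and $p>m$, $|f(u)|^p\le C_{m,p}\int_{|v-u|\le1}(|f|^p+|\nabla f|^p)\,dv$.

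It is known that, under Gaussian noise, the part of an empirical singular vector orthogonal to the signal has a uniformly distributed direction. Paul [3] and Löffler, Zhang and Zhou [2] use this fact. Inequality (3) below is a form of Wedin's bound [6], and its consequence (4) is also used in [1]. The Fourier analysis of kernel estimators [4, §1.3] and the use of Sobolev embedding to bound suprema of random fields are classical. Our contribution is to combine these ideas so that no individual score has to be controlled.

## 2. Proof of Theorem A

Let $\mathcal G$ be the event on which
$$\|S^2-I\|\le C\nu\qquad\text{and}\qquad\|E\|\le C(\sqrt n+\sqrt D).$$
By (T1), $\mathbb P(\mathcal G^c)\lesssim1/n$ for a suitable $C$. Define the score error
$$W=(\sqrt n\,UR^\top-M)\,\mathbf 1_{\mathcal G}.$$
Call a random $n\times d$ matrix $X$ *invariant* if, conditionally on $M$, $OX$ has the same law as $X$ for every orthogonal $n\times n$ matrix $O$ with $OM=M$.

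### The score error

**Lemma 1.** *$W$ is invariant, $\|W\|\lesssim\sqrt n\,\varepsilon$, and $\|M^\top W\|\lesssim n\delta$.*

*Proof.* Work on $\mathcal G$. Put $Y_0=M\Lambda^\top$, $P=UU^\top$ and $a=\|E\|/s_d(Y_0)$. Since $s_d(Y_0)\ge s_d(M)s_d(\Lambda)\gtrsim\sqrt{nD}$, we have $a^2\lesssim1/n+1/D$.

As $Y_0$ has rank $d$, we have $\|(I-P)Y\|=s_{d+1}(Y)\le\|E\|$. Hence $\|(I-P)Y_0\|\le2\|E\|$, and $Q=Y_0Y_0^+Q$ gives
$$\|(I-P)Q\|\le2a.\tag{3}$$
The choice of $R$ makes $T=Q^\top UR^\top$ symmetric and positive semidefinite. Since $T^2=Q^\top PQ\preceq I$,
$$\|I-T\|\le\|I-T^2\|=\|(I-P)Q\|^2\le4a^2 .\tag{4}$$
Also $\|I-S\|\le\|I-S^2\|\lesssim\nu$, so $\|T-S\|\lesssim\delta$. From $W/\sqrt n=UR^\top-QS$ we get
$$M^\top W/n=S(T-S),\qquad W^\top W/n=(I-T^2)+(T-S)^2 .$$
These identities give both bounds.

For invariance, fix $M$ and an orthogonal $O$ with $OM=M$. Replacing $E$ by $OE$ preserves the law of $E$ and the event $\mathcal G$, and turns $Y$ into $OY$. On $\mathcal G$ we have $a<1/2$, so $s_d(Y)>s_{d+1}(Y)$ and $T$ is invertible. Thus $P$ becomes $OPO^\top$, and
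$$UR^\top=PQ\,(Q^\top PQ)^{-1/2}$$
becomes $OUR^\top$. Therefore $W$ becomes $OW$. ∎

Let $G$ be an $n\times d$ standard Gaussian matrix independent of $(M,E)$, and put $Z=[M\ \ G]$. The rows $z_j\in\mathbb R^{2d}$ of $Z$ are i.i.d., centered and sub-Gaussian, with covariance $I$.

**Lemma 2.** *If $X=X(M,E)$ is invariant, there is a random $2d\times d$ matrix $\Theta$ such that $(M,X)$ has the same law as $(M,Z\Theta)$.*

*Proof.* Let $\Pi=I-QQ^\top$ and $J=(X^\top\Pi X)^{1/2}$. Since $n\ge2d$, polar decomposition gives $X=QQ^\top X+FJ$, where $F$ is an orthonormal $d$-frame in $\operatorname{col}(M)^\perp$.

Given $(M,X)$, draw $O$ from Haar measure on the orthogonal matrices fixing $M$. By invariance, $(M,OX)$ has the law of $(M,X)$. Moreover $OX=QQ^\top X+(OF)J$, and given $(M,X)$ the frame $OF$ is uniformly distributed in $\operatorname{col}(M)^\perp$. So is the frame $\Pi G(G^\top\Pi G)^{-1/2}$. Hence $(M,X)$ has the law of $(M,X')$, where
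$$X'=QQ^\top X+\Pi G(G^\top\Pi G)^{-1/2}J .$$
The columns of $X'$ lie in $\operatorname{col}(Z)$, so we may take $\Theta=Z^+X'$. ∎

### Two facts about characteristic functions

The matrix $\Theta$ depends on $Z$. We handle this dependence by a locally uniform bound on
$$f(u)=\frac1n\sum_{j=1}^ne^{-iu\cdot z_j}-\mathbb E e^{-iu\cdot z_1},\qquad u\in\mathbb R^{2d}.$$

**Lemma 3.** *For all $u_0\in\mathbb R^{2d}$ and $r\ge0$,*
$$\mathbb E\sup_{|u-u_0|\le r}|f(u)|^2\lesssim\frac{1+r^2}{n}.$$

*Proof.* Take $p=2d+1$. By (T2), $\mathbb E|f(u)|^p+\mathbb E|\nabla f(u)|^p\lesssim n^{-p/2}$ uniformly in $u$. By (T3),
$$\mathbb E\sup_{|u-u_0|\le r}|f(u)|^p\lesssim\int_{|v-u_0|\le r+1}\mathbb E\big(|f|^p+|\nabla f|^p\big)\,dv\lesssim(1+r)^{2d}n^{-p/2}.$$
Raise both sides to the power $2/p$ and apply Jensen's inequality. ∎

**Lemma 4.** *For each fixed integer $k\ge0$, $\|\psi\|_{H^k}\lesssim1$. For every $d\times d$ matrix $A$ with $\|A\|\le1/2$ and every $\tau>0$,*
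$$\int|\psi(t+At)-\psi(t)|^2dt\lesssim\|A\|^2\int_{|t|\le2\tau}|t|^2|\nabla\psi(t)|^2dt+\tau^{-2\beta}.\tag{5}$$

*Proof.* By (T3), $\mathbb E\,g(\eta_1)^{q-1}=\int g^q\lesssim1$ for some $q>2$. Every moment of $\eta_1$ is bounded, so Hölder's inequality gives
$$\int(1+|x|^2)^kg(x)^2dx=\mathbb E\big[(1+|\eta_1|^2)^kg(\eta_1)\big]\lesssim1 .$$
By Plancherel's identity, this is the first claim.

For $0\le\theta\le1$, the map $t\mapsto t+\theta At$ changes lengths by a factor in $[1/2,2]$ and has Jacobian at least $2^{-d}$. On $|t|\le\tau$, integrate
$$|\psi(t+At)-\psi(t)|^2\le\|A\|^2|t|^2\int_0^1|\nabla\psi(t+\theta At)|^2d\theta$$
and change variables. This gives the first term of (5). The region $|t|>\tau$ contributes at most a constant times $\int_{|t|>\tau/2}|\psi|^2\lesssim\tau^{-2\beta}$. ∎

### Completion of the proof

For an $n\times d$ matrix $X$ with rows $x_j$, let
$$\mathcal L(X)=\Big\|\frac1n\sum_jK_h(\cdot-x_j)-g\Big\|_2^2 .$$
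By spherical symmetry, $\|\hat g_h-g^R\|_2^2=\mathcal L(\sqrt n\,UR^\top)$, which equals $\mathcal L(M+W)$ on $\mathcal G$.

We always have $\mathcal L\lesssim h^{-d}+1$. An event of probability $O(1/n)$ therefore contributes at most a constant times $1/(nh^d)+1/n\lesssim1/(nh^d)+h^{2\beta}$ to the risk. Apply Lemma 2 to $W$. It then suffices to bound $\mathbb E[\mathcal L(M+Z\Theta)\mathbf 1_{\mathcal F}]$, where
$$\mathcal F=\{\|Z^\top Z/n-I\|\le C\nu\}$$
has probability $1-O(1/n)$ by (T1).

Split $\Theta$ into $d\times d$ blocks $A$ and $B$, so that $Z\Theta=MA+GB$. By equality in law, the bounds of Lemma 1 hold almost surely with $Z\Theta$ in place of $W$. On $\mathcal F$ we have $s_{2d}(Z)\gtrsim\sqrt n$ and $M^\top Z\Theta/n=A+O(\nu\|\Theta\|)$. Hence
$$\|\Theta\|\lesssim\varepsilon\quad\text{and}\quad\|A\|\lesssim\delta\qquad\text{on }\mathcal F.\tag{6}$$

Put $u_t=(t+At,\,Bt)$ and $w(t)=e^{-|Bt|^2/2}$. The rows $x_j$ of $M+Z\Theta$ satisfy $t\cdot x_j=u_t\cdot z_j$. By the definition of $f$,
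$$\frac1n\sum_je^{-it\cdot x_j}=f(u_t)+w(t)\psi(t+At).$$
By Plancherel's identity, $(2\pi)^d\mathcal L(M+Z\Theta)$ is the squared $L^2$ norm of
$$\underbrace{\varphi_K(ht)f(u_t)}_{\rm I}+\underbrace{\big(\varphi_K(ht)w(t)-1\big)\psi(t)}_{\rm II}+\underbrace{\varphi_K(ht)w(t)\big(\psi(t+At)-\psi(t)\big)}_{\rm III}.$$
We bound the three terms on $\mathcal F$, using (6).

**Term I.** We have $|u_t-(t,0)|=|\Theta t|\le C\varepsilon|t|$. Lemma 3 and $K,\nabla K\in L^2$ give
$$\mathbb E\big[\|{\rm I}\|_2^2\mathbf 1_{\mathcal F}\big]\lesssim\frac1n\int|\varphi_K(ht)|^2(1+\varepsilon^2|t|^2)\,dt\lesssim\frac1{nh^d}+\frac{\varepsilon^2}{nh^{d+2}}.$$

**Term II.** Since $1-e^{-x^2/2}\le\min(1,x^2)\le x^b$ for $x\ge0$, we have
$$|\varphi_K(ht)w(t)-1|\lesssim|ht|^\beta+|\varepsilon t|^b.$$
By (H2), $\|{\rm II}\|_2^2\lesssim h^{2\beta}+\varepsilon^{2b}$.

**Term III.** The factor $\varphi_K(ht)w(t)$ is bounded. Lemma 4 with $\tau=1/h$ gives
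$$\|{\rm III}\|_2^2\lesssim\frac{\delta^2}{h^2}\|\nabla\psi\|_2^2+h^{2\beta}\lesssim\frac{\delta^2}{h^2}+h^{2\beta}.$$

Adding the three bounds proves (2), and hence (1). ∎

## 3. Proof of Theorem B

We improve only the bound on Term III. Fix $s\in(0,1]$ with $s<\beta$, and an integer $k$ with $\beta'=\beta(1-1/k)>s$. Let $\chi$ be a smooth function equal to $0$ on $|t|\le1/2$ and to $1$ on $|t|\ge1$.

For $r\ge1$, the function $\psi_r=\chi(\cdot/r)\psi$ satisfies $\|\psi_r\|_2\lesssim r^{-\beta}$ by (H2), and $\|\psi_r\|_{H^k}\lesssim1$ by Lemma 4. Plancherel's identity and Hölder's inequality give
$$\|\nabla\psi_r\|_2\lesssim\|\psi_r\|_2^{1-1/k}\|\psi_r\|_{H^k}^{1/k}\lesssim r^{-\beta'}.$$
Thus $\int_{|t|>r}|\nabla\psi|^2\lesssim r^{-2\beta'}$. Summing over dyadic shells yields $\int|t|^{2s}|\nabla\psi|^2\lesssim1$. Now (5) with $\tau=1/\delta$ gives
$$\|{\rm III}\|_2^2\lesssim\delta^2\tau^{2-2s}+\tau^{-2\beta}\lesssim\delta^{2s}.$$
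So (2) holds with $\delta^{2s}$ in place of $\delta^2/h^2$.

Take $s=1$ if $\beta>1$, and $s$ slightly below $\beta$ otherwise. Since $2\beta+d>2$, in both cases $b/2\le s\le b$ and $s>2\beta/(2\beta+d)$. Therefore
$$\varepsilon^{2b}+\delta^{2s}\lesssim D^{-b}+\nu^{2s}\lesssim D^{-b}+r_n .$$
The stated bandwidth satisfies $h\gtrsim\varepsilon$, again because $2\beta+d>2$. The first three terms of (2) are then $O(r_n+D^{-\beta})$. ∎

## 4. The spectral theorem of [1]

This section is not used above. We add the following conditions, all of which hold under the assumptions of [1]:

* $\Sigma=\operatorname{diag}(\sigma_j^2)$ and $\|\Lambda\|\lesssim\sqrt D$.
* The rows of $\Lambda$ satisfy $|\lambda_j|^2\lesssim\ell_D$, where $1\le\ell_D\lesssim n$.
* $\omega:=\sqrt{\log(nD)/n}\lesssim1$.

Let $Y_0=U_0S_0V_0^\top$ be the compact singular value decomposition. As in [1], put
$$\hat R=U_0^\top QR,\quad \xi_i=\sqrt n\,S_0^{-1}V_0^\top E^\top\Pi e_i,\quad\hat\Lambda=\frac{Y^\top U}{\sqrt n},\quad\hat\sigma_j^2=\frac{|(I-P)Ye_j|^2}n .$$

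**Proposition** ([1, Theorem 1]). *With probability $1-O(1/n)$,*
$$\|\sqrt n\,U-MR\|_F\lesssim\sqrt n\,\varepsilon,\qquad\max_i|\hat\eta_i-R^\top\eta_i-\hat R^\top\xi_i|\lesssim\rho,$$
$$\|\hat\Lambda-\Lambda R\|_F\lesssim\sqrt D\,(\omega+1/D),\qquad\max_j|\hat\sigma_j^2-\sigma_j^2|\lesssim\omega+\ell_D/D .$$

*Proof.* Work on $\mathcal G$ and put $\alpha=n^{-1/2}+D^{-1/2}$. Then $a\lesssim\alpha$ and $\|E\|\lesssim\sqrt{nD}\,\alpha$. For matrices with $d$ columns, the Frobenius and operator norms are comparable, so the first bound is contained in Lemma 1.

The projections $P$ and $QQ^\top$ have equal rank, so (3) gives $\|P-QQ^\top\|\le2a$. Let $V$ contain the top $d$ right singular vectors of $Y$. The proof of (3), applied to $Y^\top$, gives $|(I-VV^\top)v|\le2a|v|$ for $v\in\operatorname{col}(\Lambda)$. Since $(I-P)YV=0$,
$$|(I-P)Yv|\le2a\|E\|\,|v|\qquad\text{for }v\in\operatorname{col}(\Lambda).\tag{7}$$

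*Rowwise expansion.* Let $H=Y_0^+Q$. Its columns lie in $\operatorname{col}(\Lambda)$, and $YH=Q+EH$ and $\|E\|\|H\|\le a$. By (7), $\|(I-P)(Q+EH)\|\le2a^2$. Hence $PQ=Q+\Pi EH+O(a^2)$. By (4), also $PQ=UR^\top T=UR^\top+O(a^2)$. It follows that
$$\Delta=(W-\sqrt n\,\Pi EH)\mathbf 1_{\mathcal G}$$
satisfies $\|\Delta\|\lesssim\sqrt n\,\delta$. On $\mathcal G$, its rows are the vectors $R(\hat\eta_i-R^\top\eta_i-\hat R^\top\xi_i)$.

The substitution $E\mapsto OE$ in Lemma 1 turns $\Delta$ into $O\Delta$, so $\Delta$ is invariant. By Lemma 2 it has the law of some $Z\Theta'$, and $\|\Theta'\|\lesssim\delta$ on $\mathcal F$. A union bound gives $\max_i|z_i|\lesssim\sqrt{\log n}$ with probability $1-O(1/n)$. So, with probability $1-O(1/n)$, every row of $\Delta$ has norm $O(\delta\sqrt{\log n})=O(\rho)$.

*Loadings.* Given $M$, the vector $Q^\top Ee_j$ is $N(0,\sigma_j^2I_d)$. A union bound gives $\|E^\top Q\|_F\lesssim\sqrt{nD}\,\omega$ with probability $1-O(1/n)$. Also $\|UR^\top-Q\|^2=2\|I-T\|\le8a^2$. Therefore
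$$\hat\Lambda R^\top-\Lambda=\Lambda(ST-I)+\frac{E^\top Q}{\sqrt n}+\frac{E^\top(UR^\top-Q)}{\sqrt n}$$
has norm $O(\sqrt D(\delta+\omega+\alpha^2))=O(\sqrt D(\omega+1/D))$.

*Variances.* Write $e_j=v_j+w_j$, with $v_j\in\operatorname{col}(\Lambda)$ and $w_j\perp\operatorname{col}(\Lambda)$. Then
$$e_j^\top v_j=|v_j|^2=\lambda_j^\top(\Lambda^\top\Lambda)^{-1}\lambda_j\lesssim\min(1,\ell_D/D).$$
The vector $Yw_j=Ew_j$ is independent of $M$. Its entries are i.i.d. centered Gaussians with variance $w_j^\top\Sigma w_j=\sigma_j^2+O(|v_j|^2)$. By chi-square tail bounds, with probability $1-O(1/n)$ we have, for all $j$,
$$|Ew_j|^2/n=w_j^\top\Sigma w_j+O(\omega),\qquad|Q^\top Ew_j|^2/n\lesssim\omega^2 .$$
Together with $\|P-QQ^\top\|\le2a$, this gives
$$|(I-P)Yw_j|^2/n=\sigma_j^2+O(\omega+1/D+|v_j|^2).$$
By (7),
$$|(I-P)Yv_j|/\sqrt n\lesssim\alpha^2\sqrt D\,|v_j|\lesssim\sqrt{\ell_D}/n+|v_j|/\sqrt D\lesssim\omega+1/D+|v_j|^2 .$$
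Both quantities are $O(1)$. Expanding $|(I-P)Y(w_j+v_j)|^2/n$ now gives the last bound. ∎

**Scope.** The proofs use the Gaussian law of the noise, which [1] also assumes, in an essential way. The lower bound of [1] is quoted only for comparison. We do not claim that the term $D^{-2}$ in Theorem B is minimax optimal when $\beta>2$.
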